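\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\dist{{\rm dist}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}

\newenvironment{Proof}[0]
{\medskip \noindent {\it Proof.} \ }{\ \hfill $\Box$\medskip}

\begin{document}
\title{Tangent sets of self-affine carpets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandt and K\"aenm\"aki found that certain totally disconnected self-affine sets, magnified at a typical point, look like the product of an interval and a Cantor set. We give a short, self-contained proof for all Bernoulli measures with positive weights. One Borel-Cantelli sum shows that the small rectangles of the construction end far away from a typical point, compared with their height. Under magnification such a rectangle becomes a horizontal strip, and this strip yields both the fibres and the Cantor structure. We also show that the original statement needs an exception on the top and bottom sides of the closed viewing window.
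\end{abstract}
\maketitle

\section{Introduction}
When we zoom into a self-similar set with separated pieces, we keep seeing parts of the set itself. If the generating maps contract more in the vertical than in the horizontal direction, the pieces become flatter at each step, and a small square window shows a stack of lines. Bandt and K\"aenm\"aki \cite{BK} turned this picture into a theorem on all tangent sets at almost all points. K\"aenm\"aki, Koivusalo and Rossi \cite{KKR} extended it to maps which need not be diagonal. Magnification at arbitrary points, or with moving centres, was studied in \cite{AH,KOR,Ro}. In that generality a line may end inside the window. The difficulty in \cite{BK} is to show that at a typical point this happens for no sequence of scales.

The proofs in \cite{BK,KKR} approximate each view by patterns of rectangles, and control these patterns at every scale and every depth of approximation. In this note we do without patterns. We prove one estimate on the ends of the rectangles, and then follow a single rectangle to the limit. The only outside tools are the Borel-Cantelli lemma and Lebesgue's density theorem.\smallskip

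\emph{Basic definitions.} Let $Q=[0,1]^2$ and $J=\{1,...,m\}.$ We are given maps
\[ f_j(x_1,x_2)=(r_jx_1+a_j,\ s_jx_2+b_j),\qquad 0<s_j<r_j<1,\quad j\in J, \]
for which the rectangles $R_j=f_j(Q)$ lie in $Q$ and are pairwise disjoint. Let $E$ be the nonempty compact set with $E=\bigcup_j f_j(E).$ A word $w=j_1...j_n$ of length $|w|=n$ determines the map $f_w=f_{j_1}\circ...\circ f_{j_n}$ and the rectangle $R_w=f_w(Q),$ of width $r_w=r_{j_1}\cdots r_{j_n}$ and height $s_w=s_{j_1}\cdots s_{j_n}.$ The empty word corresponds to $Q.$\smallskip

\emph{Tangent sets.} For $x\in E$ and $t>0,$ the \emph{window} $Q_{x,t}$ is the closed axis-parallel square with centre $x$ and side $t.$ The map $h_{x,t}(y)=(y-x)/t+(\frac12,\frac12)$ takes it onto $Q,$ and $N_{x,t}=h_{x,t}(E\cap Q_{x,t})$ is the corresponding \emph{view} of $E.$ The \emph{tangent sets} at $x$ are the Hausdorff limits of sequences $N_{x,t_k}$ with $t_k\to0.$\smallskip

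\emph{Bernoulli measures.} Given weights $p_j>0$ with sum $1,$ let $\nu=\nu_p$ be the probability measure on $E$ which gives $R_w$ the mass $p_w=p_{j_1}\cdots p_{j_n}.$ It satisfies $\nu(A\cap R_w)=p_w\,\nu(f_w^{-1}A)$ for all Borel sets $A\subset\R^2.$

\begin{Thm}
Suppose there is an $\tilde n\ge1$ such that every vertical line which meets $Q$ meets at least two rectangles $R_u$ with $|u|=\tilde n.$ Let $\nu$ be any Bernoulli measure with positive weights. Then for $\nu$ almost every $x\in E,$ every tangent set at $x$ is of the form
\[ T=([0,1]\times C)\cup T_0\, , \]
where $C\subset[0,1]$ is a Cantor set of length zero, and $T_0$ is a possibly empty subset of the top and bottom sides of $Q.$
\end{Thm}

This is Theorem 1 of \cite{BK}, with two changes. First, \cite{BK} assumes $p_j<1/M,$ where $M$ is the largest number of $R_j$ met by one vertical line. That this can be dropped is known from \cite[Corollary 1.2]{KKR}. Second, the set $T_0$ does not appear in \cite{BK}. Without it the statement is false for every $E$ under consideration, since a closed window can just touch a piece of $E$ which lies outside it (Proposition 5). The argument in \cite{BK} against isolated points of $C$ uses a smaller window inside the given one, and this is not available at heights $0$ and $1.$ If the magnified sets are not cut off by a window, the limits are exact products, see Section 3.

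Several ideas below are borrowed. Avoiding the ends of rectangles by a Borel-Cantelli argument is the idea of \cite{BK}, where the elementary Proposition 2 also occurs in substance. Proposition 3 is a case of the H\"older bound for self-similar measures of Feng and Lau \cite[Proposition 2.2]{FL}. Rossi \cite[Lemma 3.2 and Proposition 3.4]{Ro} follows one thin rectangle to find half-lines in weak tangents, and \cite{KKR} obtains nowhere density from porosity. The simplification comes from two choices. We attach the exceptional sets to rectangles rather than to views, which removes the patterns and the forbidden words of growing length. And we let the rectangle converge to a strip of positive height, which replaces the area estimate and the separate proof that $C$ is perfect.

Section 2 contains the whole proof of Theorem 1. Section 3 deals with $T_0$ and is not needed for the proof.

\section{Fibre structure of tangent sets}
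We begin with a normalization. If a vertical line meets $R_w,$ the assumption of Theorem 1, applied to its preimage under $f_w,$ shows that it meets two rectangles $R_{wu}$ with $|u|=\tilde n.$ So the assumption remains true for all multiples $N$ of $\tilde n.$ The maps $f_u$ and weights $p_u$ with $|u|=N$ generate the same $E$ and $\nu.$ Taking $N$ large, we may therefore suppose that
\[ \tilde n=1\qquad\mbox{and}\qquad r_j\le\textstyle\frac13\quad\mbox{for all } j. \]
Distances are taken in the maximum norm. Let $\delta\in(0,1]$ be the least distance between two different $R_j.$ We write $r_*,s_*,p_*$ for the minima of the $r_j,s_j,p_j,$ and put $q=\min_j r_j/s_j>1.$

\begin{Prop} The following holds for every word $w.$
\begin{enumerate}
\item[(i)] Each point of $E\setminus R_w$ has distance at least $\delta s_w$ from $R_w.$
\item[(ii)] Each vertical line which meets $R_w$ contains two points of $E\cap R_w$ at distance at least $\delta s_w.$
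\end{enumerate}
\end{Prop}

\begin{Proof} Since $f_u$ multiplies distances by at least $s_u,$ we have $\dist(R_{ui},R_{uj})\ge\delta s_u$ for $i\ne j.$

(i): For $y\in E\setminus R_w,$ let $u$ be the longest prefix of $w$ with $y\in R_u.$ Then $R_w\subset R_{ui}$ and $y\in R_{uj}$ for some $i\ne j,$ and $s_u\ge s_w.$

(ii): The line meets two different rectangles $R_{wi},R_{wj}.$ Within each of them it meets a nested sequence of rectangles, which shrinks to a point of $E$ on the line.
\end{Proof}

Next we check that $\nu$ does not concentrate near a vertical line.

\begin{Prop} There are $c,\alpha>0$ such that $\nu(S)\le c\rho^\alpha$ for every open vertical strip $S$ of width $\rho.$
\end{Prop}

\begin{Proof} We show by induction that $\rho\le r_*^k$ implies $\nu(S)\le(1-p_*)^k.$ This is trivial for $k=0.$ For $k\ge1$ we have $\rho\le\frac13.$ Some $R_j$ touches the left side of $Q$ and some $R_j$ touches the right side. Their widths are at most $\frac13,$ so $S$ misses one of these two, say $R_i.$ Each $f_j^{-1}S$ is a strip of width at most $r_*^{k-1},$ and hence
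\[ \nu(S)=\sum_{j\ne i}p_j\,\nu(f_j^{-1}S)\le(1-p_*)(1-p_*)^{k-1}. \]
The assertion follows with $r_*^\alpha=1-p_*$ and $c=r_*^{-\alpha}.$
\end{Proof}

Let $V_w$ be the union of the left and right sides of $R_w.$ The next statement is all we need to know about typical points. It involves no windows.

\begin{Prop} For $\nu$ almost every $x\in E,$
\begin{equation}\label{far}
\frac{\dist(x,V_w)}{s_w}\to\infty\qquad\mbox{as } |w|\to\infty ,
\end{equation}
where $w$ runs through all words.
\end{Prop}

\begin{Proof} Fix an integer $L\ge1$ and let $A_w=\{x\in E\,|\,\dist(x,V_w)<Ls_w\}.$ By the Borel-Cantelli lemma it suffices to prove $\sum_w\nu(A_w)<\infty$ for each $L.$

Choose $K$ so that $Ls_v\le\delta$ for all $v\in J^K,$ and let $w=uv$ with $u\in J^n$ and $v\in J^K.$ Then $Ls_w\le\delta s_u,$ so $A_w\subset R_u$ by Proposition 2 (i). Moreover, $A_w$ is covered by two open vertical strips of width $2s_u.$ Their preimages under $f_u$ have width $2s_u/r_u\le2q^{-n}.$ By Proposition 3,
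\[ \nu(A_w)=p_u\,\nu(f_u^{-1}A_w)\le 2c\,p_u\,(2q^{-n})^\alpha . \]
Since the $p_u$ with $u\in J^n$ add up to $1,$ we obtain
\[ \sum_{|w|\ge K}\nu(A_w)\le 2c\,m^K\sum_{n=0}^\infty(2q^{-n})^\alpha<\infty . \]
There are only finitely many shorter words.
\end{Proof}

\noindent\emph{Proof of Theorem 1.} Let $x$ satisfy (\ref{far}), let $T=\lim N_{x,t_k}$ be a tangent set, and write $h_k=h_{x,t_k}.$ Fix a point $z\in T$ with $0<z_2<1$ and a number $0<\rho<\min\{z_2,1-z_2\}.$\smallskip

\emph{One rectangle becomes a strip.} Choose $y_k\in E\cap Q_{x,t_k}$ with $h_k(y_k)\to z.$ Let $w_k$ be the shortest word with $y_k\in R_{w_k}$ and $s_{w_k}\le\rho t_k.$ For large $k$ we have
\[ s_*\rho\, t_k<s_{w_k}\le\rho\, t_k\, . \]
Thus $|w_k|\to\infty,$ and (\ref{far}) gives $\dist(x,V_{w_k})/t_k\to\infty.$ So for large $k$ the window $Q_{x,t_k}$ meets $R_{w_k}$ but neither its left nor its right side. This means
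\[ h_k(R_{w_k})=H_k\times I_k\qquad\mbox{with } H_k\supset[0,1] . \]
Along a subsequence, the intervals $I_k$ converge to a closed interval $I\ni z_2$ of length $s_*\rho\le|I|\le\rho.$ The choice of $\rho$ gives $I\subset(0,1),$ so $I_k\subset(0,1)$ for large $k.$ Now apply the two parts of Proposition 2 to $w_k,$ magnify by $h_k,$ and let $k\to\infty.$ We get:
\begin{enumerate}
\item[(a)] No point $z'\in T$ satisfies $0<\dist(z'_2,I)<\delta|I|.$
\item[(b)] For each $a\in[0,1],$ the segment $\{a\}\times I$ contains two points of $T$ at distance at least $\delta|I|.$
\end{enumerate}
\smallskip

\emph{Conclusion.} Recall that $I\subset[z_2-\rho,z_2+\rho],$ that $\rho$ can be arbitrarily small, and that $T$ is closed. Hence (b) implies $[0,1]\times\{z_2\}\subset T.$ Let $C$ be the closure of the set of all heights $z_2\in(0,1)$ of points $z\in T.$ Then $\frac12\in C$ and
\[ [0,1]\times C\ \subset\ T\ \subset\ [0,1]\times(C\cup\{0,1\}) . \]
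By (b) again, none of these heights is isolated, so $C$ is perfect. By (a), the interval $[z_2-2\rho,z_2+2\rho]$ contains an open interval of length $\delta s_*\rho$ which misses $C.$ So $C$ has no Lebesgue density point in $(0,1),$ and its length is zero. In particular it contains no interval, and it is a Cantor set.
{\ \hfill $\Box$\medskip}

\section{Boundary effects}
Intersection with a closed window is not continuous under Hausdorff limits (cf.\ \cite[Section 4.1]{AH}), and this is the only source of $T_0.$ Indeed, let $x$ satisfy (\ref{far}), and suppose that $t_k\to0$ and the whole sets $h_{x,t_k}(E)$ converge to $W\subset\R^2$ in the sense of Kuratowski. The argument above then applies to every $z\in W$ and every $\rho>0,$ because both endpoints of $H_k$ go to infinity. It gives $W=\R\times C$ with a perfect set $C$ of length zero.

For the closed windows of \cite{BK}, however, both the Cantor property and the product form can fail on the top or bottom side.

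\begin{Prop} \
\begin{enumerate}
\item[(i)] At each point where the conclusion of Theorem 1 holds, some tangent set is not the product of $[0,1]$ and a Cantor set.
\item[(ii)] There are $E$ and $\nu$ as in Theorem 1, with $p_j<1/M,$ such that at almost every point some tangent set is not the product of $[0,1]$ and any set.
\end{enumerate}
\end{Prop}

\begin{Proof} (i): Take any tangent set $T=\lim N_{x,t_k},$ with its Cantor set $C\ni\frac12.$ Then $C$ has a gap $(a,b)$ with $\frac12\le a<b<1$ or $0<a<b\le\frac12.$ The two cases are symmetric, and we treat the first. Choose $y_k\in E$ with $h_{x,t_k}(y_k)\to(\frac12,b),$ and let $\tau_k=2|y_k-x|.$ Then $\tau_k/t_k\to\lambda=2b-1\in(0,1).$ A subsequence of $N_{x,\tau_k}$ converges to a tangent set $T'$ which contains $(\frac12,1).$ Shrinking $T'$ by the factor $\lambda$ towards the centre of $Q$ gives a subset of $T,$ and takes height $1$ to height $b.$ So $1$ is isolated among the heights of points of $T'.$

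(ii): For $j=0,...,5$ let $p_j=\frac16$ and
\[ f_j(x_1,x_2)=\Big(\frac{x_1+(j\bmod3)}{3}\, ,\ \frac{x_2+2j}{12}\Big). \]
Here $\tilde n=1$ and $M=4.$ The lowest point of $E$ above $a\in[0,1]$ has height $\min\sum_k 2d_k12^{-k},$ taken over the ternary expansions $a=\sum_k d_k3^{-k}.$ This height is strictly increasing in $a.$

Almost every $x$ satisfies (\ref{far}) and lies in infinitely many $R_u$ for which the last letter of $u$ is at most $2.$ For such a $u,$ obtain $w$ by adding $3$ to the last letter. Then $f_w=f_u+(0,6s_u).$ Let $t$ be the least number for which $Q_{x,t}$ meets $f_w(E).$ We have $10s_u\le t\le12s_u.$ If $u$ is long, (\ref{far}) shows that $Q_{x,t}$ lies strictly between the two vertical lines through $V_u.$ Its upper half then meets $E$ only in $R_u$ and $R_w.$ In $N_{x,t},$ the part coming from $R_u$ has heights at most $\frac35,$ and the part coming from $R_w$ has heights at least $\frac{11}{12}.$

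Every point $y\in f_w(E)\cap Q_{x,t}$ lies on the left side of $Q_{x,t}.$ Otherwise the lowest point of $f_w(E)$ on a vertical line slightly to the left of $y$ would be interior to $Q_{x,t},$ contrary to the choice of $t.$ Now let $|u|\to\infty$ along a subsequence for which the views converge. The part of the limit above height $\frac35$ is a nonempty subset of the left side of $Q.$
\end{Proof}

\noindent{\small Numbered statements and sections are cited from the arXiv versions where these are listed.}

\end{document}
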